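# On the Approximation Threshold of Age of Information Scheduling Under General Interference Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of status updates in multi-hop wireless networks with unreliable links and general interference constraints. For single-hop flows, a policy within a factor 2 of the optimal average age has been known since 2018. It has remained open whether this factor can be improved, and what can be guaranteed with several hops or nonlinear age penalties. For fixed routes of at most $L$ hops and a convex penalty $g$, we show that the approximation threshold is exactly

$$R_L(g)=\sup_{s>0}\frac{\mathbb E\,g(sZ_L)}{\mathbb E\,g(sU)},$$

where $Z_L$ is a sum of $L$ independent unit exponentials and $U$ is uniform on $[0,1]$. An index policy built from a relaxed problem attains this ratio. Every smaller ratio is NP-hard to achieve, even when links are reliable, interference is pairwise, and all maximal activation sets are listed in the input. For the average age the threshold is $2L$, so the known factor 2 is optimal. Finally, when the scheduler also chooses the routes, every constant ratio is NP-hard to achieve, already with two hops.

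## I. Introduction

Vehicles, industrial controllers and sensing platforms act on measurements that reach them over wireless networks. The quality of their decisions depends on how old these measurements are. The Age of Information (**AoI**), the time elapsed since the freshest received update was generated, was introduced to measure this [1]. It has since become a standard objective in network design [2].

Since interfering links cannot transmit together, keeping the age low is largely a scheduling problem. Randomized, Max-Weight and index policies were analyzed for a shared channel in [3], and nonlinear age penalties were studied in [4]. Talak, Karaman and Modiano [5] allowed an arbitrary family of feasible activation sets. For single-hop flows, they proved that a stationary randomized policy is within a factor 2 of the optimal average age. Later work gave a factor 4 for an age-based policy [6] and extended the analysis to networks with several access points [7]. To our knowledge, the factor 2 has not been improved in the general model.

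Less is known beyond one hop. Tripathi, Talak and Modiano [8] computed the average age of stationary randomized policies on fixed routes, showed that these policies can be far from optimal, and proposed heuristics. They describe as open the problem of finding low-complexity, near-optimal schemes for general topologies, interference constraints, cost functions, flow types and link reliabilities. Exact optimization is NP-hard in several related models [9]–[11], but this does not exclude good approximations. We therefore ask: how close to the optimal age can an efficient scheduler come?

We answer this question in the worst case over networks. Our contributions are as follows:

- First, we derive an index policy from a time-average relaxation of the interference constraints. It is within a factor $R_L(g)$ of optimal for unicast and multicast flows on fixed routes with unreliable links. This part is a short extension of the analyses in [5] and [8].
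- Next, we prove our main result: every ratio below $R_L(g)$ is NP-hard to achieve. The hard instances have polynomially many maximal activation sets, so the difficulty does not come from the per-slot maximum-weight problem. We are not aware of an earlier inapproximability result of this kind, even for $L=1$.
- Lastly, we show that free routing rules out every constant ratio unless P = NP.

Our main reduction builds on Feige's partition gadget for maximum coverage [12], which also underlies the tight bounds for min-sum set cover [13] and concave coverage [14]. These gadgets determine *whether* an element is covered. For multi-hop flows we must also control the *order and spacing* of $L$ coverings, and our gadget is designed for that purpose. We also pad questions with random coordinates, in the spirit of Feige and Kilian [15]. The result on routing adapts the MinRep reduction of Kortsarz [16].

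Section II presents the model, and Section III derives the index policy. Sections IV and V contain the hardness results for fixed and free routes. Section VI lists values of the threshold, and Section VII concludes. The proofs are in the appendices.

## II. System Model

### A. Network description

We use the slotted model of [8]. Each flow has a source that generates updates on demand and a routing tree of depth at most $L$. A *receiver* is a pair consisting of a flow and a non-source node of its tree. There are $N$ receivers. Receiver $j$ has parent $j^-$ and depth $d_j$. We write $i\preceq j$ if receiver $i$ lies on the path from the source to $j$, including $j$ itself.

Scheduling $j$ means sending it the freshest update held by $j^-$. The transmission succeeds with probability $p_j\in(0,1]$, independently of the past and of the current decision.

In slot $t$ the scheduler chooses a set $a(t)\in\mathcal S$. The family $\mathcal S$ is closed under subsets, contains all singletons, and is otherwise arbitrary. It is given by the list of its maximal sets or, more generally, by an oracle that returns a set of maximum weight.

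### B. Age metric

Sources have age 0. The age of receiver $j$ starts at $A_j(0)=d_j$ and evolves as

$$A_j(t+1)=\begin{cases}A_{j^-}(t)+1&\text{if } j\in a(t)\text{ and the transmission succeeds},\\ A_j(t)+1&\text{otherwise.}\end{cases}\tag{1}$$

By induction, $A_j(t)\ge d_j$ and $A_j(t)\ge A_{j^-}(t)$ for all $t$.

We fix a convex function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ and $g(z)>0$ for $z>0$. It is continuous and increasing. Receiver $j$ pays

$$c_j(A_j)=\gamma_j\,g(A_j/\tau_j)$$

per slot, where $\gamma_j\ge0$ is a weight and $\tau_j>0$ is a time scale. Pure relays have weight zero. The choice $g(z)=z$ gives the weighted average age.

### C. Problem formulation

For a causal policy $\pi$, let

$$J_T^\pi=\frac1T\sum_{t=0}^{T-1}\sum_j\mathbb E\,c_j(A_j(t)),\qquad J^*=\inf_\pi\limsup_{T\to\infty}J^\pi_T .$$

We regard $L$ and $g$ as fixed. The network and the rational numbers $p_j,\gamma_j,\tau_j$ form the input.

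**Definition 1.** A scheduling algorithm *achieves ratio* $\alpha$ if there is a polynomial $P$ with the following property. For every input of size $n$ and every $T\ge P(n)$, the algorithm runs for $T$ slots in time polynomial in $n$ and $T$, and $J_T\le\alpha J^*$.

*Remark 1.* Some bound on the transient is necessary. A long-run average ignores an exponentially long initial phase, which an algorithm could spend on exhaustive search. Our policies satisfy their guarantee for every $T\ge1$.

The threshold $R_L(g)$ defined in the abstract has the following properties.

**Proposition 1.** *For $\beta\ge1$ and $g(z)=z^\beta$,*

$$R_L(g)=(\beta+1)\frac{\Gamma(L+\beta)}{\Gamma(L)}.$$

*In general, $R_L(g)<\infty$ if and only if $\Lambda:=\sup_{z>0}g(2z)/g(z)<\infty$.*

*Proof:* See Appendix A.

## III. Relaxation and Index Policy

### A. Relaxed problem

Following the approach of Whittle [17], we require the interference constraints to hold only on average. Let $\mathcal X$ be the convex hull of the indicator vectors of the sets in $\mathcal S$. For $x\in\mathcal X$, the bottleneck rate of receiver $j$ is

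$$r_j(x)=\min_{i\preceq j}p_ix_i .$$

If updates arrived at this rate with perfect regularity and no transit delay, the age would be distributed as $U/r_j(x)$. Accordingly, we define

$$H(x)=\sum_j\mathbb E\,c_j\big(U/r_j(x)\big),\qquad J^{RP}=\inf_{x\in\mathcal X}H(x).\tag{2}$$

A term with $\gamma_j>0$ and $r_j(x)=0$ is infinite.

**Proposition 2.** *The function $H$ is convex, and $J^{RP}\le J^*$.*

*Proof:* See Appendix B.

### B. Index expressions

Fix $x\in\mathcal X$ with positive entries, and put $q_i=p_ix_i$. Let $G_i$ be independent geometric variables on $\{1,2,\dots\}$ with means $1/q_i$. For $i\preceq j$, let $Y_{ij}=\sum_{i\preceq m\preceq j}G_m$. The index of receiver $i$ at time $t$ is

$$I_i(t)=\frac1{x_i}\sum_{j\succeq i}\mathbb E\Big[c_j\big(A_i(t)+Y_{ij}\big)-c_j\big(A_{i^-}(t)+Y_{ij}\big)\Big],\tag{3}$$

where the expectation is over $Y_{ij}$ only.

> **Algorithm 1: Index policy**
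> 1. Compute a near-minimizer $x$ of (2) with positive entries.
> 2. In each slot $t$, schedule a set $a\in\mathcal S$ that maximizes $\sum_{i\in a}I_i(t)$.

For $g(z)=z$, the index equals $(A_i-A_{i^-})\,x_i^{-1}\sum_{j\succeq i}\gamma_j/\tau_j$. This is the Age Difference heuristic of [8], with weights now supplied by the relaxed problem.

**Theorem 1.** *Suppose that $R_L(g)<\infty$, and let $x\in\mathcal X$ have positive entries. For every $T\ge1$, the index policy based on $x$ satisfies*

$$J_T\le R_L(g)\,H(x).$$

*The same bound holds for a policy that draws its sets independently from a distribution with mean $x$.*

*Proof:* See Appendix C.

**Corollary 1.** *Suppose that $R_L(g)<\infty$ and that $g$ can be evaluated within a factor $1+\eta$ in time polynomial in $1/\eta$ and the length of its argument. Then ratio $(1+\epsilon)R_L(g)$ is achievable for every $\epsilon>0$. If $g$ is a polynomial with rational coefficients, Algorithm 1 achieves it deterministically.*

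*Proof:* See Appendix D.

## IV. Optimality of the Ratio

The bound in Theorem 1 allows for two losses: updates may be irregularly spaced, and they may wait at every relay. In this section we show that, in the worst case, an efficient algorithm can avoid neither loss.

### A. Label Cover

An instance of Label Cover consists of a biregular bipartite graph $(V,W,E)$, finite sets $\Sigma$ and $B$, and a surjection $\rho_{uw}:\Sigma\to B$ for each edge $uw$. A labeling $\sigma:V\to\Sigma$, $b:W\to B$ *satisfies* $uw$ if $\rho_{uw}(\sigma(u))=b(w)$. We call the elements of $B$ *answers*. The following is a standard consequence of [19] and [20].

**Lemma 1.** *For every $\delta>0$ there are sets $\Sigma$ and $B$ for which it is NP-hard to distinguish between two cases:*

- *YES: some labeling satisfies every edge.*
- *NO: no labeling satisfies more than a fraction $\delta$ of the edges.*

*We may assume that $|V|$ exceeds any given constant, and that the following holds:*

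**(H)** *For each $u\in V$, every pairwise intersecting family of sets of the form $\rho_{uw}^{-1}(b)$ has a common element.*

*Proof:* See Appendix E.

### B. Network construction

Fix a rational $s>0$ and an integer $Q\ge\max(L,2)$. Set

$$\theta=\frac1{8LQ^6},\qquad \delta=\Big(\frac{\theta}{8Q^3}\Big)^2,$$

and take an instance from Lemma 1 with this $\delta$. Then set

$$M=4L|B|Q^3,\qquad D=4MQ^5,\qquad n=|V|^D,\qquad K=Qn.$$

Among these parameters, only $n$ and $K$ grow with the instance.

**Ports.** A *port* of $w\in W$ is a pair $(c,\mathbf v)$, where $c\in\{1,\dots,D\}$ and the tuple $\mathbf v\in V^D$ has $v_c$ adjacent to $w$. If $w$ is uniform and $(c,\mathbf v)$ is a uniform port of $w$, then $v_cw$ is a uniform edge and $\mathbf v$ is uniform on $V^D$.

**Modes.** A *mode* is a triple $(k,\mathbf v,\boldsymbol\sigma)\in\mathbb Z_Q\times V^D\times\Sigma^D$. At each port $(c,\mathbf v)$ of $w$ with the same tuple $\mathbf v$, this mode *offers* the answer $\rho_{v_cw}(\sigma_c)$ *in phase* $k$.

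**Flows.** There is one flow for every choice of:

- a vertex $w\in W$;
- a phase $y_b\in\mathbb Z_Q$ for each $b\in B$;
- a port $z_{b\ell}$ of $w$, called a *target*, for each $b\in B$ and $\ell\in\{1,\dots,L\}$.

Each flow has its own path of $L$ reliable links, which we identify with their receivers. Its destination has time scale $\tau=K/s$ and weight one over the number of flows. Its relays have weight zero. For a uniformly random flow, $w$ is uniform, and given $w$ all phases and targets are independent and uniform.

**Interference.** Link $\ell$ of a flow *belongs* to a mode if, for some $b\in B$, the mode offers $b$ at the port $z_{b\ell}$ in phase $y_b+\ell$. Two links *conflict* if they belong to no common mode. The family $\mathcal S$ consists of all conflict-free sets.

The network has polynomial size. The next lemma shows that its feasible sets are essentially the modes.

**Lemma 2.** *(a) The maximal sets of $\mathcal S$ can be listed in polynomial time.*

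*(b) There is a constant $C$, independent of the instance, with the following property. Every $a\in\mathcal S$ is contained in a single mode after the links of at most a fraction $C|V|^{2-2D}$ of the flows are removed.*

*Proof:* See Appendix F.

### C. Age in the two cases

With a satisfying labeling, the scheduler can offer the same answer at all ports of $w$. The links of each flow then fire in consecutive phases, and an update crosses its whole path in a small part of a cycle of $K$ slots.

**Lemma 3.** *In the YES case, $J^*\le C_Y(Q):=\mathbb E\,g\big(s(U+L/Q)\big)$.*

*Proof:* See Appendix G.

Without such a labeling, each answer is offered at few ports. The links of a flow then fire through different answers, whose phases are independent. Each hop therefore waits at least a nearly exponential time with mean about $K$. The use of tuples prevents the scheduler from favoring one part of the network.

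**Lemma 4.** *Let $\kappa=(Q+2)/(Q-1)$, and consider the NO case with $|V|$ large enough. For every sequence of feasible sets, every $t\ge QK$ and every $0\le z<Q$, the fraction of flows whose destination has age greater than $zK$ at time $t$ is at least*

$$\Pr\big(Z_L>\kappa(z+L/Q)\big)-2/Q.$$

*Proof:* See Appendix H.

### D. Hardness results

Taking $Q$ large gives our main result.

**Theorem 2.** *Fix $L\ge1$, $g$, and $\alpha<R_L(g)$. It is NP-hard to approximate $J^*$ within a factor $\alpha$. This holds even under all of the following restrictions:*

- *the flows are unicast, on disjoint paths of $L$ reliable links;*
- *all destinations have the same weight and time scale;*
- *$\mathcal S$ is the family of independent sets of a conflict graph;*
- *all maximal independent sets are listed in the input.*

**Corollary 2.** *No deterministic scheduling algorithm achieves a ratio below $R_L(g)$ unless $\mathrm P=\mathrm{NP}$. No randomized one does unless $\mathrm{RP}=\mathrm{NP}$.*

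*Proof of Theorem 2 and Corollary 2:* See Appendix I.

*Remark 2.* For $g(z)=z^\beta$, rescaling the cost lets us take unit weights and time scales. Thus the factor 2 of [5] is optimal even for the unweighted average age. By Proposition 1, no constant ratio is possible for $g(z)=e^z-1$, even with one hop. For that penalty, poor performance is therefore not specific to the stationary randomized policies discussed in [4].

## V. Free Routing

We now let the scheduler forward updates along any links of the network, with each node keeping the freshest update it has received. This is the most general setting of [8]. A bound on the number of hops no longer helps.

**Theorem 3.** *With free routing, for every $g$ and every constant $\alpha$, it is NP-hard to approximate $J^*$ within a factor $\alpha$. This holds even if the flows are unicast, all source–destination paths have two reliable links, and the maximal feasible sets are listed in the input.*

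*Proof:* See Appendix J.

## VI. Numerical Values

The table gives exact values of the threshold, computed from Proposition 1 and Theorem 3.

| Penalty | $L=1$ | $L=2$ | $L=3$ | General $L$ | Free routing |
|---|---|---|---|---|---|
| $z$ | 2 | 4 | 6 | $2L$ | $\infty$ |
| $z^2$ | 6 | 18 | 36 | $3L(L+1)$ | $\infty$ |
| $z^3$ | 24 | 96 | 240 | $4L(L+1)(L+2)$ | $\infty$ |
| $e^z-1$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ |

These are worst-case values. They do not exclude better ratios for particular interference structures, such as matchings or a single shared channel.

## VII. Conclusion

We have determined the approximation threshold of age minimization under general interference, for every convex penalty and every bound on the length of fixed routes. An index policy attains the threshold, and free routing admits no constant ratio unless P = NP. Any better guarantee must therefore use additional structure in the network. Exact thresholds for nonconvex penalties, and the growth of the best ratio under free routing, are not settled here.

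## Appendix A: Proof of Proposition 1

The formula follows from $\mathbb EZ_L^\beta=\Gamma(L+\beta)/\Gamma(L)$ and $\mathbb EU^\beta=1/(\beta+1)$.

If $R_L(g)<\infty$, then for every $s>0$,

$$\Pr(Z_L\ge2)\,g(2s)\le\mathbb E\,g(sZ_L)\le R_L(g)\,g(s).$$

Hence $\Lambda<\infty$.

Conversely, suppose that $\Lambda<\infty$. Convexity gives $zg'(z)\le g(2z)\le\Lambda g(z)$, and integrating yields

$$g(\lambda z)\le\lambda^\Lambda g(z)\qquad(\lambda\ge1).\tag{4}$$

Thus $\mathbb E\,g(sZ_L)\le g(s/2)\,\mathbb E\max(1,2Z_L)^\Lambda$. By Jensen's inequality, $g(s/2)\le\mathbb E\,g(sU)$, so $R_L(g)<\infty$. ∎

## Appendix B: Proof of Proposition 2

Define

$$h_j(r):=\mathbb E\,c_j(U/r)=\int_0^\infty c_j'(z)(1-rz)^+\,dz .$$

This function is convex and nonincreasing in $r$. Since $r_j(x)$ is concave in $x$, the function $H$ is convex.

Fix a policy, and let $x^T\in\mathcal X$ be the vector of expected scheduling frequencies in the first $T$ slots. Pass to a subsequence along which $x^T\to x$.

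Let $m\ge0$ be an integer. If $t\ge m$ and $A_j(t)\le m$, then the update held by $j$ was generated in one of the slots $t-m,\dots,t-1$. Every $i\preceq j$ must therefore have had a successful transmission in these slots. A union bound gives

$$\frac1T\sum_{t<T}\Pr(A_j(t)\le m)\le\frac mT+m\,p_ix_i^T\qquad(i\preceq j).$$

Taking $m=\lfloor z\rfloor$, we obtain along the subsequence

$$\liminf\frac1T\sum_{t<T}\Pr(A_j(t)>z)\ge(1-r_j(x)z)^+ .$$

Multiply by $c_j'(z)$, integrate over $z$, and apply Fatou's lemma. Summing over $j$ gives $\limsup_TJ_T\ge H(x)\ge J^{RP}$. ∎

## Appendix C: Proof of Theorem 1

**A moment bound.** Let $Y_j=\sum_{i\preceq j}G_i$ and $r=r_j(x)$. Then $Y_j$ is stochastically dominated by a sum $Y$ of $L$ independent geometric variables with mean $1/r$. A sum of $Y$ independent unit exponentials has the law of $Z_L/r$, and its conditional mean given $Y$ is $Y$. By Jensen's inequality,

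$$\mathbb E\,c_j(Y_j)\le\mathbb E\,c_j(Z_L/r)\le R_L(g)\,\mathbb E\,c_j(U/r).\tag{5}$$

**A potential function.** We perform one step of policy improvement on the randomized policy. For $a\ge1$, define

$$\psi_i(a)=\sum_{j\succeq i}\mathbb E\,c_j(a-1+Y_{ij}).$$

This is nondecreasing in $a$, and it is finite by (4). Conditioning on whether $G_i=1$ gives

$$\frac{\psi_i(a)}{q_i}=c_i(a)+\sum_{m:\,m^-=i}\psi_m(a+1)+\frac{1-q_i}{q_i}\psi_i(a+1).\tag{6}$$

Let $\Phi(t)=\sum_i\psi_i(A_i(t))/q_i$. By (3), $x_iI_i=\psi_i(A_i+1)-\psi_i(A_{i^-}+1)$. Hence, given the past and the decision $a(t)$, equation (1) yields

$$\mathbb E\,\Phi(t+1)=\sum_i\frac{\psi_i(A_i+1)}{q_i}-\sum_{i\in a(t)}I_i(t).$$

Since $x\in\mathcal X$, the index policy has $\sum_{i\in a(t)}I_i\ge\sum_ix_iI_i$. For the randomized policy, equality holds in expectation. In both cases, given the past,

$$\begin{aligned}\mathbb E\,\Phi(t+1)&\le\sum_i\Big[\frac{1-q_i}{q_i}\psi_i(A_i+1)+\psi_i(A_{i^-}+1)\Big]\\&=\Phi(t)-\sum_ic_i(A_i)+\sum_{i:\,d_i=1}\psi_i(1).\end{aligned}$$

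The second line follows by grouping the terms $\psi_i(A_{i^-}+1)$ by parent and using (6).

The last sum equals $\sum_j\mathbb E\,c_j(Y_j)$, which is at most $R_L(g)H(x)$ by (5). Finally, $\Phi(T)\ge\Phi(0)$ because $A_i(T)\ge d_i=A_i(0)$. Taking expectations and summing over $t<T$ proves the theorem. ∎

## Appendix D: Proof of Corollary 1

Fix a small rational $\eta>0$ and put $r_0=\eta\min_ip_i/N$. Cover $[r_0,1]$ by a geometric grid of ratio $1+\eta$, which has polynomially many points.

At each grid point, compute an upper estimate of $h_j$ within a factor $1+\eta$. A Riemann sum with $O(\Lambda/\eta)$ terms suffices, since $g$ is increasing and $\mathbb E\,g(sU)\ge g(s)/\Lambda$. Let $\hat h_j$ be the lower convex envelope of these estimates. By convexity of $h_j$ and (4),

$$h_j\le\hat h_j\le(1+\eta)^{\Lambda+1}h_j\quad\text{on }[r_0,1].$$

Now minimize $\sum_j\hat h_j(r_j)$ subject to $x\in\mathcal X$ and $r_0\le r_j\le p_ix_i$ for all $i\preceq j$. This is a linear program. By the equivalence of optimization and separation [18, Ch. 6], the maximum-weight oracle lets us solve it in polynomial time. It also lets us write the solution $x$ as a convex combination of polynomially many feasible sets.

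For any $x'\in\mathcal X$, the vector $(1-\eta)x'+(\eta/N)\mathbf 1$ lies in $\mathcal X$. Its bottleneck rates are at least $\max\{r_0,(1-\eta)r_j(x')\}$. Consequently,

$$H(x)\le(1+\eta)^{\Lambda+1}(1-\eta)^{-\Lambda}J^{RP}.$$

For small $\eta$, Theorem 1 and Proposition 2 give the claimed ratio for the randomized policy. If $g$ is a polynomial, the indices (3) involve only a bounded number of moments of the $Y_{ij}$. They can then be computed exactly in polynomial time. ∎

## Appendix E: Proof of Lemma 1

We use two published results.

1. There is $\epsilon_0>0$ for which it is NP-hard to distinguish 3-colorable 5-regular graphs from 5-regular graphs in which every 3-coloring leaves at least a fraction $\epsilon_0$ of the edges monochromatic [19].
2. If a two-prover game has value at most $1-\epsilon$, then its $k$-fold parallel repetition has value at most $2^{-ck}$, where $c>0$ depends only on $\epsilon$ and the sizes of the answer sets [20].

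Consider the game in which one prover properly colors a random edge and the other colors a random endpoint of that edge. They win if their answers agree. Its value is 1 in the first case of [19] and at most $1-\epsilon_0/2$ in the second.

Repeat the game $k$ times, where $2^{-ck}\le\delta$. Then $V$ consists of $k$-tuples of edges, $W$ consists of $k$-tuples of vertices, $|\Sigma|=6^k$, and $|B|=3^k$. The bipartite graph is biregular and the maps $\rho_{uw}$ are surjective.

A set $\rho_{uw}^{-1}(b)$ prescribes the color of one endpoint in each coordinate of $u$. In a pairwise intersecting family, each endpoint in each coordinate is prescribed at most one color. If both endpoints are prescribed, their colors differ. The prescriptions therefore extend to a proper coloring in every coordinate, which proves (H). Taking disjoint copies makes $|V|$ as large as needed. ∎

## Appendix F: Proof of Lemma 2

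Consider link $\ell$ of a flow. For $b\in B$, its *pin* for $b$ is the set of modes that offer $b$ at $z_{b\ell}$ in phase $y_b+\ell$. If $z_{b\ell}=(c,\mathbf v)$, this pin is

$$\{(y_b+\ell,\mathbf v,\boldsymbol\sigma):\ \sigma_c\in\rho_{v_cw}^{-1}(b)\}.$$

All modes in a pin have the same phase and tuple. The modes containing a link form the union of its $|B|$ pins. Each link therefore lies in at least one and at most $r=|B||\Sigma|^D$ modes.

**Part (a).** We use Bollobás's theorem [21]. It states that if $X_1,\dots,X_m,X'_1,\dots,X'_m$ are sets of size at most $r$, and $X_i\cap X'_j=\emptyset$ exactly when $i=j$, then $m\le\binom{2r}{r}$.

Let $a$ be a maximal conflict-free set. Choose a minimal $a_0\subseteq a$ such that every link outside $a$ conflicts with some member of $a_0$. By minimality, for each member of $a_0$ there is a link that conflicts with it and with no other member. Applying Bollobás's theorem to the sets of modes of these pairs gives $|a_0|\le\binom{2r}r$.

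The set $a$ consists exactly of the links that conflict with no member of $a_0$. Enumerating all sets of at most $\binom{2r}r$ links therefore finds every maximal set in polynomial time.

**Part (b).** Given $w$, the targets of a random flow are independent, and each has a prescribed tuple with probability at most $|V|^{1-D}$. Put

$$\xi=L|B|^2|V|^{2-2D}.$$

For any two tuples, at most a fraction $\xi$ of the flows have a link whose pins for two different answers have these tuples.

Let $a$ be conflict-free and nonempty, and fix a link $\lambda_0\in a$. Every link of $a$ has a pin that meets a pin of $\lambda_0$. Regarded as sets of modes, there are at most $|B|2^{|\Sigma|^D}$ such pins. For such a pin $P$, let $a_P$ be the set of links of $a$ that have $P$ as a pin. Call $P$ *large* if these links come from more than a fraction $|B|\xi$ of the flows.

A large pin $P$ meets a pin of every $\lambda\in a$. Otherwise, each link of $a_P$ would have a second pin meeting one of the $|B|$ pins of $\lambda$. These links would then come from at most a fraction $|B|\xi$ of the flows.

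Any two large pins $P$ and $P'$ intersect. Otherwise, by the previous paragraph, each link of $a_{P'}$ would have a second pin meeting $P$. These links would then come from at most a fraction $\xi$ of the flows.

The large pins thus share one phase and one tuple. Applying (H) in each coordinate shows that they contain a common mode. This mode contains $a_P$ for every large $P$. The remaining links of $a$ come from at most a fraction $|B|^22^{|\Sigma|^D}\xi$ of the flows, which proves (b). ∎

## Appendix G: Proof of Lemma 3

Let $(\sigma^*,b^*)$ satisfy every edge. Use a periodic schedule with $Q$ phases of $n$ slots each. In phase $k$, go through all $\mathbf v\in V^D$ and schedule the links of the mode

$$\big(k,\mathbf v,(\sigma^*(v_1),\dots,\sigma^*(v_D))\big).$$

Consider a flow with vertex $w$, and put $b=b^*(w)$. Every port of $w$ is offered $b$ in every phase. Hence link $\ell$ of the flow is scheduled during phase $y_b+\ell$.

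In each period, an update generated in phase $y_b+1$ thus reaches the destination by the end of phase $y_b+L$. The age at that time is at most $Ln$, and $m$ slots later it is at most $Ln+m$. The long-run average penalty of the flow is therefore at most

$$\frac1K\sum_{m=0}^{K-1}g\Big(\frac{s(Ln+m)}K\Big)\le\mathbb E\,g\big(s(U+L/Q)\big).\qquad∎$$

## Appendix H: Proof of Lemma 4

All probabilities in this appendix refer to a uniformly random flow. The schedule is fixed.

Divide the $QK=Q^2n$ slots before time $t$ into $Q^2$ *frames* of $n$ slots, numbered backward in time. By Lemma 2(b), we can assign a mode to each slot so that all scheduled links belong to the assigned modes, apart from those of a set of *exceptional* flows. These form a fraction at most $CQ^2|V|^{2-D}$, which is at most $1/Q$ when $|V|$ is large.

### 1) One frame

Fix a frame. Let $\nu(\mathbf v)$ be the number of its slots whose mode has tuple $\mathbf v$. For uniform $\mathbf v$ we have $\mathbb E\,\nu(\mathbf v)=1$. Call $\mathbf v$ *heavy* if $\nu(\mathbf v)>M$. Discard the modes with heavy tuples, and call the others *retained*.

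Let $\beta_{kb}(w)$ be the fraction of the ports of $w$ at which some retained mode offers $b$ in phase $k$. Call $(w,y)$ *good for the frame* if

$$\max_{k,b}\beta_{kb}(w)\le\theta\qquad\text{and}\qquad X_\ell:=\sum_b\beta_{y_b+\ell,\,b}(w)\le\frac{Q+2}{Q^2}\quad\text{for all }\ell.\tag{7}$$

We bound four bad events.

*(i) Some target has a heavy tuple.* Each of the $L|B|$ targets has a uniform tuple, and at most a fraction $1/M$ of the tuples are heavy. The probability is at most $L|B|/M=1/(4Q^3)$.

*(ii) Some answer is offered too often.* Let $\beta^*(w)=\max_{k,b}\beta_{kb}(w)$, and label $w$ by an answer that attains the maximum.

Label each $u\in V$ at random as follows. Choose $c$ uniformly, and choose $\mathbf v$ uniformly subject to $v_c=u$. If $\nu(\mathbf v)>0$, choose uniformly one of the slots with tuple $\mathbf v$ and give $u$ the label $\sigma_c$ of its mode. Otherwise, label $u$ arbitrarily.

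For a uniform edge $uw$, the pair $(c,\mathbf v)$ is a uniform port of $w$. The label of $w$ is offered at this port with probability at least $\mathbb E\beta^*$. By Markov's inequality, $\nu(\mathbf v)>\delta^{-1/2}$ with probability at most $\sqrt\delta$. If the label is offered and $\nu(\mathbf v)\le\delta^{-1/2}$, the edge is satisfied with probability at least $\sqrt\delta$. In the NO case, therefore,

$$\delta\ge\sqrt\delta\,\big(\mathbb E\beta^*-\sqrt\delta\big).$$

Hence $\mathbb E\beta^*\le2\sqrt\delta$, and $\Pr(\beta^*>\theta)\le2\sqrt\delta/\theta=1/(4Q^3)$.

*(iii) The vertex $w$ receives too many offers.* Put $\nu'=\nu\,\mathbf 1\{\nu\le M\}$, and let $\mu(w)$ be the average of $\nu'(\mathbf v)$ over the ports of $w$. A mode offers only one answer at a port, so

$$\sum_{k,b}\beta_{kb}(w)\le\mu(w).$$

Also, $\mathbb E\mu\le1$. Let $\phi_c(u)=\mathbb E[\nu'(\mathbf v)\mid v_c=u]$ for uniform $\mathbf v$. Then $\mu(w)$ is the average of $\phi_c(u)$ over all $c$ and all neighbors $u$ of $w$.

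The variables $\phi_c(v_c)-\mathbb E\nu'$ are the projections of $\nu'-\mathbb E\nu'$ onto mutually orthogonal subspaces. Jensen's and Bessel's inequalities give

$$\operatorname{Var}\mu\le\frac1D\sum_c\operatorname{Var}\phi_c(v_c)\le\frac{\operatorname{Var}\nu'}D\le\frac MD .$$

By Chebyshev's inequality, $\Pr(\mu>1+1/Q)\le Q^2M/D=1/(4Q^3)$.

*(iv) The phases are unfavorable.* Fix $w$ with $\beta^*(w)\le\theta$ and $\mu(w)\le1+1/Q$. Then $X_\ell$ is a sum of independent variables with values in $[0,\theta]$, and

$$\mathbb EX_\ell=\frac1Q\sum_{k,b}\beta_{kb}(w)\le\frac{Q+1}{Q^2},\qquad\operatorname{Var}X_\ell\le\theta\,\mathbb EX_\ell\le\frac{2\theta}Q .$$

By Chebyshev's inequality, some $X_\ell$ exceeds $(Q+2)/Q^2$ with probability at most $2L\theta Q^3=1/(4Q^3)$.

Now sum these four bounds over the $Q^2$ frames. Except with probability $1/Q$, the pair $(w,y)$ is good for every frame and no target has a heavy tuple in any frame.

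### 2) Waiting at one hop

Say that link $\ell$ is *available* in a frame if it belongs to a retained mode of that frame. Condition on a pair $(w,y)$ that is good for every frame. The targets remain independent and uniform. The availability of link $\ell$ depends only on $(z_{b\ell})_{b\in B}$, so different links are conditionally independent.

Fix a set of $m$ frames. Let $u_b$ be the sum of $\beta_{y_b+\ell,b}(w)$ over these frames. By (7),

$$u_b\le Q^2\theta\le\frac1Q,\qquad\sum_bu_b\le\frac{m(Q+2)}{Q^2}.$$

Using $1-u\ge e^{-u/(1-u)}$, the probability that link $\ell$ is available in none of these frames is at least

$$\prod_b(1-u_b)\ge\exp\Big(-\frac Q{Q-1}\sum_bu_b\Big)\ge e^{-\kappa m/Q}.\tag{8}$$

### 3) Adding the hops

Declare every link available in an extra frame numbered $Q^2+1$. Set $F_{L+1}=1$. For $\ell=L,\dots,1$, let $F_\ell$ be the smallest $f\ge F_{\ell+1}$ such that link $\ell$ is available in frame $f$.

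The variable $F_{\ell+1}$ depends only on the targets of links after $\ell$. Let $E_1,\dots,E_L$ be independent unit exponentials. By (8), conditionally on $F_{\ell+1}$, the variable $F_\ell$ stochastically dominates

$$\min\big\{Q^2+1,\ F_{\ell+1}+\lfloor QE_\ell/\kappa\rfloor\big\}.$$

By induction, $F_1-1$ stochastically dominates

$$\min\{Q^2,\ QZ_L/\kappa-L\}.\tag{9}$$

It remains to relate $F_1$ to the age. Consider a flow that is not exceptional and has no target with a heavy tuple in any frame. Its links are scheduled only in frames in which they are available. We claim that the age of its destination at time $t$ is at least $(F_1-1)n$.

This is clear if the age exceeds $Q^2n$. Otherwise, the update held by the destination crossed links $1,\dots,L$ in frames $f_1\ge\dots\ge f_L\ge1$. Backward induction gives $f_\ell\ge F_\ell$ for all $\ell$. The age is therefore at least $(f_1-1)n\ge(F_1-1)n$, as claimed.

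The exceptional flows and the bad events of step 1 have total probability at most $2/Q$. Since $K=Qn$, the lemma follows from (9). ∎

## Appendix I: Proof of Theorem 2 and Corollary 2

Choose $s>0$ with $\mathbb E\,g(sZ_L)>\alpha\,\mathbb E\,g(sU)$. We may take $s$ rational, since the left side is nondecreasing in $s$ and the right side is continuous.

By Lemma 4, in the NO case the cost in every slot $t\ge QK$ is at least

$$C_N(Q):=\int_0^Qs\,g'(sz)\Big[\Pr\big(Z_L>\kappa(z+L/Q)\big)-\frac2Q\Big]^+dz .$$

This holds under every policy and on every sample path.

As $Q\to\infty$, we have $\kappa\to1$. Fatou's lemma gives $\liminf C_N(Q)\ge\mathbb E\,g(sZ_L)$, while $C_Y(Q)\to\mathbb E\,g(sU)$. Fix $Q$ with $C_N(Q)>\alpha C_Y(Q)$.

By Lemma 2(a), the network and its maximal feasible sets can be constructed in polynomial time. We have $J^*\le C_Y(Q)$ in the YES case and $J^*\ge C_N(Q)$ in the NO case. Lemma 1 now proves Theorem 2.

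For the corollary, suppose that an algorithm achieves ratio $\alpha$. Run it on this network for a polynomial number $T$ of slots, large enough for Definition 1 to apply and for

$$(1-QK/T)\,C_N(Q)\ge\alpha C_Y(Q)+2\eta$$

to hold with a constant $\eta>0$.

To evaluate the run, replace $g$ by a fixed rational step function $\tilde g$ with $0\le\tilde g\le g$ and $\tilde g\ge\min\{g,g(sQ)\}-\eta$. The bound $C_N(Q)$ uses $g$ only on $[0,sQ]$. In the NO case, the measured average cost is thus always at least $\alpha C_Y(Q)+\eta$. In the YES case, its expectation is at most $\alpha C_Y(Q)$.

A deterministic algorithm therefore decides Label Cover. A randomized one never accepts a NO instance and, by Markov's inequality, accepts a YES instance with probability bounded below by a positive constant. Repetition gives $\mathrm{NP}=\mathrm{RP}$. ∎

## Appendix J: Proof of Theorem 3

Choose an integer $C$ with $g(C/4)>2\alpha g(1)$. Apply Lemma 1 with $\delta=(8C)^{-2}/4$.

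We first balance the two sides. Replace each vertex of $V$ by $|W|$ copies and each vertex of $W$ by $|V|$ copies, and join all copies of adjacent vertices with the same map. Choosing a random copy of each vertex shows that the YES and NO cases are preserved. Both sides now have the same size $n$.

For each edge $e=uw$, create a flow with its own source, its own destination, and one relay for each $b\in B$. Link the source to every relay and every relay to the destination. All destinations have time scale $4n$ and equal weights summing to one. The feasible sets are the subsets of the following:

- for each $u\in V$ and $\sigma\in\Sigma$, the links from the source to relay $\rho_e(\sigma)$, over all edges $e$ containing $u$;
- for each $w\in W$ and $b\in B$, the links from relay $b$ to the destination, over all edges $e$ containing $w$.

In the YES case, cycle through the vertices of $V$ and then those of $W$, using a satisfying labeling. Every destination receives a new update in each cycle of $2n$ slots. Its age is at most $4n$ after the first cycle, so $J^*\le g(1)$.

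In the NO case, consider the $Cn$ slots before a time $t\ge Cn$. Assign to each slot a vertex and a label whose set contains the scheduled links. Call a vertex *busy* if it is used more than $8C$ times. At most $n/8$ vertices are busy, so at most a fraction $1/8$ of the edges have a busy endpoint.

Give each used vertex a uniformly random label among those with which it is used, and label the others arbitrarily. If a flow has age at most $Cn$ at time $t$, then its two endpoints were used with consistent labels. If neither endpoint is busy, its edge is satisfied with probability at least $(8C)^{-2}$. Such flows therefore form a fraction at most $(8C)^2\delta=1/4$.

Hence more than half of the flows have age greater than $Cn$ at time $t$. It follows that $J^*\ge g(C/4)/2>\alpha g(1)$, which proves the theorem. ∎
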